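\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb P^{d-1}}
\newcommand{\B}{\mathcal B_\gamma}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathfrak M}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title{Limit theorems for products of matrices\\ along the digits of prime numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g_0,\dots,g_{q-1}$ be invertible real $d\times d$ matrices generating a strongly irreducible and proximal semigroup. Let $G(n)$ be the product of these matrices prescribed by the base $q$ digits of $n$. We show that, when $p$ runs over the primes with $\ell$ digits, the logarithms of $|G(p)v|$ and of the coefficients of $G(p)$ obey the limit laws of products of independent matrices. We obtain a Berry--Esseen bound of order $\ell^{-1/2}$, Cram\'er type expansions for deviations up to a small multiple of $\ell$, and a local limit theorem with moderate deviations. In particular, Stern's diatomic sequence is log-normal along the primes. The main step is a prime number theorem for the complex powers $|G(n)v|^z$. It is proved by the circle method and a spectral gap for a noise operator whose correlation parameter exceeds one.
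\end{abstract}

\section{Introduction}

\subsection{Background and objectives}

Fix integers $q\ge2$ and $d\ge2$, and matrices $g_0,\dots,g_{q-1}\in GL(d,\R)$. For an integer $n=\sum_{j<\ell}\varepsilon_jq^j$ with digits $\varepsilon_j\in\{0,\dots,q-1\}$, set
\[
G(n)=g_{\varepsilon_0}g_{\varepsilon_1}\cdots g_{\varepsilon_{\ell-1}} .
\]
Coefficients of such products represent the $q$-regular sequences of Allouche and Shallit \cite{AS}. A classical example is Stern's diatomic sequence:
\[
\st(0)=0,\quad \st(1)=1,\quad \st(2n)=\st(n),\quad \st(2n+1)=\st(n)+\st(n+1).
\]

If $n$ is uniform in $[0,q^\ell)$, then $G(n)$ is a product of independent matrices, and its growth is well understood. Le Page \cite{LP} proved the central limit theorem for $\log|G(n)v|$, with its rate and its local form; see also \cite{BL,BQ}. Xiao, Grama and Liu \cite{XGL} obtained Cram\'er type expansions and a local limit theorem with moderate deviations. For Stern's sequence, Bettin, Drappeau and Spiegelhofer \cite{BDS} found the asymptotics of small complex moments and deduced an effective log-normal law.

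The digits of a prime are much harder to control. Gelfond's problem \cite{Ge} on the sum of digits of primes was solved by Mauduit and Rivat \cite{MR1}. For additive functions of the digits, the central limit theorem along the primes is contained in the work of Bassily and K\'atai \cite{BK}. The local limit theorem for the sum of digits is due to Drmota, Mauduit and Rivat \cite{DMR}. It has been extended to the Zeckendorf numeration \cite{DMS} and, very recently, to several bases at once \cite{SB}. Prime number theorems are also known for Rudin--Shapiro sequences \cite{MR2} and for automatic sequences \cite{Mu}. In these results the digits are added, or are read by a finite automaton. A product of matrices has infinitely many states and unbounded memory. To our knowledge, its limit laws along the primes have remained open, even for Stern's sequence.

The purpose of this paper is to establish these laws. Let $\mathbf P_\ell$ be the uniform distribution on the primes with exactly $\ell$ digits. Let $Y(p)$ be either $\log|G(p)v|$ or the logarithm of the modulus of a coefficient of $G(p)$. Denote by $\lambda$ and $\sigma_0^2$ the Lyapunov exponent and the asymptotic variance for independent uniform digits.

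Our first objective is the Berry--Esseen bound
\begin{equation}\label{i1}
\sup_{y\in\R}\Big|\mathbf P_\ell\big(Y\le \ell\lambda+y\sigma_0\sqrt\ell\,\big)-\Phi(y)\Big|=O(\ell^{-1/2}),
\end{equation}
whose rate is the same as for independent factors.

Our second objective concerns rare values. For $0\le y\le c\sqrt\ell$ we prove that
\begin{equation}\label{i2}
\frac{\mathbf P_\ell\big(Y\ge \ell\lambda+y\sigma_0\sqrt\ell\,\big)}{1-\Phi(y)}
=e^{\frac{y^3}{\sqrt\ell}\zeta(\frac y{\sqrt\ell})}\Big[1+O\Big(\frac{1+y}{\sqrt\ell}\Big)\Big],
\end{equation}
where $\zeta$ is the Cram\'er series of the independent model. The lower tail is treated as well. At the end of this range, \eqref{i2} counts primes in sets that contain only $N^{1-\varepsilon}$ of the integers below $N=q^\ell$.

Our third objective is a local limit theorem, which counts the primes for which $Y(p)$ lies in an interval of fixed length at distance $o(\ell)$ from $\ell\lambda$.

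\subsection{Key ideas of the approach}

For \eqref{i1} and \eqref{i2} we sum the weight $f(n)=|G(n)v|^z$ over the primes, for all $z$ in a fixed complex disc. We use the circle method, arranged as in the work of Bourgain \cite{B1} and Maynard \cite{Ma} on primes with restricted digits. That method asks for a small $\ell^1$ norm of the Fourier transform of $f$. Here $f$ is not a product over the digits, and the projective action contracts only on average, possibly very slowly. We have no such $\ell^1$ bound.

Instead we expand $f$ in Walsh characters $\chi$ and consider, schematically,
\begin{equation}\label{i3}
\sum_\chi\rho^{\deg\chi}\,|\langle f,\chi\rangle|^2 .
\end{equation}
For $0<\rho<1$ this is the noise stability of $f$ (see \cite{OD}). It is computed by a transfer operator on pairs of directions, driven by two $\rho$-correlated digits. For $\rho>1$ the joint law of these digits becomes a signed measure. However, the operator still fixes the constants at $z=0$, and it keeps its spectral gap when $\rho$ is close to $1$. Hence \eqref{i3} grows at an exponential rate $O(|z|)$ for a fixed $\rho>1$. This splits $f$ into a part of low degree, with small Fourier $\ell^1$ norm, and a part that is exponentially small in $L^2$. The idea of testing the M\"obius function or the primes against functions with a concentrated Walsh spectrum goes back to Green \cite{Gr} and Bourgain \cite{B2}.

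We pass from complex moments to \eqref{i2} through a Berry--Esseen bound under Cram\'er's change of measure, for tilts of both signs, as in \cite{XGL}. Our moment estimate has a remainder that does not vanish at frequency zero. As in \cite{XGL}, analyticity in the frequency is what removes the resulting singularity.

The local theorem also involves large frequencies. There we adapt the double van der Corput differencing of Mauduit and Rivat \cite{MR1,MR2}. The tilt is then restored by the two-constants theorem.

\section{Main results}

\subsection{Notation and conditions}

Equip $\R^d$ with any norm. For $x=\R v\in\X$ put $g\cdot x=\R gv$ and $\sigma(g,x)=\log(|gv|/|v|)$. Let $\Gamma$ be the semigroup generated by $g_0,\dots,g_{q-1}$. The following two conditions are assumed throughout.

\medskip\noindent\textbf{A1} (Strong irreducibility). $\Gamma$ preserves no finite union of non-zero proper subspaces of $\R^d$.

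\smallskip\noindent\textbf{A2} (Proximality). Some element of $\Gamma$ has a unique eigenvalue of maximal modulus, and this eigenvalue is simple.

\medskip
We write $N=q^\ell$ and $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta$ to $\Z$. The standard normal distribution function is $\Phi$, the von Mangoldt function is $\Lambda$, and Euler's function is $\phi$. Set
\[
\Lambda_q(n)=\frac q{\phi(q)}\one_{\{(n,q)=1\}} .
\]
The symbol $\E$ denotes a uniform average, and the real part of $z$ is always written $s$. The positive constants $c,C,\eta$ may change from line to line. These constants and the implied ones depend only on the matrices and the norm, unless we say otherwise. In the proofs $\ell$ is assumed large.

Let $\B$ be the space of $\gamma$-H\"older functions on $\X$, with $\gamma>0$ fixed in Section~\ref{s31}. For small $z$, the transfer operator
\[
P_z\varphi(x)=\frac1q\sum_{a=0}^{q-1}e^{z\sigma(g_a,x)}\varphi(g_a\cdot x)
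\]
has a dominant eigenvalue $\kappa(z)$ on $\B$. Put $K=\log\kappa$, $\lambda=K'(0)$ and $\sigma_s^2=K''(s)$. Under \textbf{A1} and \textbf{A2}, $\lambda$ is the top Lyapunov exponent and $\sigma_0>0$; see \cite[Section 3]{XGL}. The Cram\'er series $\zeta$ is defined near $0$ by
\begin{equation}\label{zeta}
sK'(s)-K(s)=\frac{\tau^2}2-\tau^3\zeta(\tau)\qquad\text{when } K'(s)=\lambda+\sigma_0\tau .
\end{equation}

Let $\mathcal P_\ell$ be the set of primes in $[q^{\ell-1},q^\ell)$, and $\mathbf P_\ell$ the uniform probability on it. For a unit vector $v$ and a linear form $\xi$ of norm one, $Y$ denotes either of the functions
\[
Y(p)=\log|G(p)v|,\qquad Y(p)=\log|\xi(G(p)v)|\in[-\infty,\infty).
\]
All estimates for $Y$ are uniform in $v$ and $\xi$.

\subsection{Prime number theorem for complex powers}

The first result says that small complex powers do not distinguish the primes from the integers coprime to $q$.

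\begin{theorem}\label{T1}
Assume \textbf{A1} and \textbf{A2}. There exist $\eta,c,C>0$ such that, for all $\ell\ge1$, intervals $I\subset[0,N)$, $x\in\X$, $\varphi\in\B$ and $|z|\le\eta$,
\[
\Big|\sum_{n\in I}\big(\Lambda(n)-\Lambda_q(n)\big)\,e^{z\sigma(G(n),x)}\varphi(G(n)\cdot x)\Big|
\le CN\kappa(s)^\ell e^{-c\sqrt\ell}\,\|\varphi\|_\gamma .
\]
\end{theorem}

The sum of $|e^{z\sigma(G(n),x)}|$ over $n<N$ has order $N\kappa(s)^\ell$. The saving is therefore of the same shape as in the classical prime number theorem.

\subsection{Berry--Esseen bound and moderate deviation expansions}

\begin{theorem}\label{T2}
Assume \textbf{A1} and \textbf{A2}. There is $C>0$ such that, for all $\ell\ge2$ and $y\in\R$,
\[
\Big|\mathbf P_\ell\Big(\frac{Y-\ell\lambda}{\sigma_0\sqrt\ell}\le y\Big)-\Phi(y)\Big|\le\frac C{\sqrt\ell}.
\]
\end{theorem}

\begin{theorem}\label{T3}
Assume \textbf{A1} and \textbf{A2}. There is $c>0$ such that, uniformly in $0\le y\le c\sqrt\ell$, as $\ell\to\infty$,
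\begin{align*}
\frac{\mathbf P_\ell(Y-\ell\lambda\ge y\sigma_0\sqrt\ell)}{1-\Phi(y)}
&=e^{\frac{y^3}{\sqrt\ell}\zeta(\frac y{\sqrt\ell})}\Big[1+O\Big(\frac{1+y}{\sqrt\ell}\Big)\Big],\\
\frac{\mathbf P_\ell(Y-\ell\lambda\le -y\sigma_0\sqrt\ell)}{\Phi(-y)}
&=e^{-\frac{y^3}{\sqrt\ell}\zeta(-\frac y{\sqrt\ell})}\Big[1+O\Big(\frac{1+y}{\sqrt\ell}\Big)\Big].
\end{align*}
\end{theorem}

For $y=o(\sqrt\ell)$ these are asymptotic equivalents. For deviations equal to a small fixed multiple of $\ell$, they determine the probability up to a bounded factor. We do not obtain the exact constant in that regime.

\subsection{Local limit theorem with moderate deviations}

\begin{theorem}\label{T4}
Assume \textbf{A1} and \textbf{A2}, and let $a_1<a_2$. Uniformly in $|y|=o(\sqrt\ell)$, as $\ell\to\infty$,
\[
\mathbf P_\ell\big(Y-\ell\lambda-y\sigma_0\sqrt\ell\in[a_1,a_2]\big)
=\frac{e^{-\frac{y^2}2+\frac{y^3}{\sqrt\ell}\zeta(\frac y{\sqrt\ell})}}{\sigma_0\sqrt{2\pi\ell}}\,\big[a_2-a_1+o(1)\big].
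\]
\end{theorem}

The local theorem for the sum of digits \cite{DMR} carries a congruence condition modulo $q-1$. No such obstruction occurs here, because of Lemma~\ref{Lbig} below.

For Stern's sequence take $q=d=2$, $g_0=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $g_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $G(n)(0,1)^{\mathrm T}=(\st(n),\st(n+1))^{\mathrm T}$. Condition \textbf{A1} holds because $g_0$ and $g_1$ are unipotent with different eigenlines, and $g_0g_1$ is proximal.

\begin{corollary}
Theorems \ref{T2}, \ref{T3} and \ref{T4} hold for $Y(p)=\log\st(p)$, with the constants $\lambda\approx0.396212$ and $\sigma_0\approx0.148905$ of \cite{BDS}.
\end{corollary}

\section{Spectral gap theory}

\subsection{The transfer operator $P_z$}\label{s31}

Let $\Pi_n$ be a product of $n$ matrices $g_a$ with independent uniform indices, and let $d_0$ be the angular distance on $\X$. For a linear form $\xi$ of norm one, put $\delta_\xi(\R v)=|\xi(v)|/|v|$. We use two classical consequences of \textbf{A1} and \textbf{A2}.

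\begin{itemize}
\item[(F1)] (Le Page \cite{LP}; see \cite[Chapter V]{BL}.) There are $\gamma,\alpha\in(0,1)$ and $k\ge1$ such that $\E\,d_0(\Pi_k\cdot x,\Pi_k\cdot y)^\gamma\le\alpha^kd_0(x,y)^\gamma$ for all $x,y$.
\item[(F2)] (Guivarc'h \cite{Gu}; see \cite[Chapter 14]{BQ}.) The unique stationary probability $\nu$ on $\X$ satisfies $\nu(\delta_\xi\le r)\le Cr^c$ for all $r>0$, uniformly in $\xi$. In particular, it gives no mass to hyperplanes.
\end{itemize}

Let $\dd(x,y)$ be a constant multiple of $\sum_{i<k}\alpha^{-i}\E\,d_0(\Pi_i\cdot x,\Pi_i\cdot y)^\gamma$, chosen so that the diameter is $1$. This metric is comparable to $d_0^\gamma$, and (F1) gives contraction in one step:
\begin{equation}\label{contr}
\frac1q\sum_a\dd(g_a\cdot x,g_a\cdot y)\le\alpha\,\dd(x,y).
\end{equation}
We write $[\varphi]$ for the Lipschitz constant with respect to $\dd$, and $\|\varphi\|_\gamma=\|\varphi\|_\infty+[\varphi]$. The same notation is used on $(\X)^2$ and $(\X)^3$, with the sum metric.

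On any of these spaces, let $U_0$ be a bounded operator such that
\begin{equation}\label{hyp}
U_0\one=\one,\qquad [U_0\Psi]\le\alpha'[\Psi]\quad\text{for some }\alpha'<1 .
\end{equation}
It induces an operator of norm at most $\alpha'$ on the quotient by the constants. So $1$ is a simple eigenvalue, and the rest of the spectrum has modulus at most $\alpha'$. By perturbation theory \cite[Chapter III]{HH}, there is $\beta<1$ such that every operator $U$ close enough to $U_0$ satisfies
\begin{equation}\label{pert}
U^n=\mu(U)^nM(U)+O(\beta^n),\qquad|\mu(U)|\ge\beta^{1/2}.
\end{equation}
The eigenvalue $\mu(U)$ and the rank one projection $M(U)$ are analytic in $U$, with $\mu(U_0)=1$ and $M(U_0)\one=\one$.

By \eqref{contr}, this applies to $P_0$. Hence, for $|z|\le\eta$,
\begin{equation}\label{gap}
P_z^n=\kappa(z)^nM_z+O(\beta^n),\qquad M_0\varphi=\nu(\varphi)\one .
\end{equation}
For real $s$, the eigenvalue $\kappa(s)$ and the eigenfunction $r_s=M_s\one$ are real. They are positive, since $\kappa(s)=1+O(s)$ and $\|r_s-\one\|_\gamma=O(s)$.

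\subsection{The twisted operators $P_{z,\theta}$}

For $\theta\in\R$ define
\[
P_{z,\theta}\varphi(x)=\frac1q\sum_ae(a\theta)\,e^{z\sigma(g_a,x)}\varphi(g_a\cdot x).
\]
From now on we write
\[
f(n)=e^{z\sigma(G(n),x)}\varphi(G(n)\cdot x),\qquad\widehat f(\theta)=\E_{n<N}f(n)e(n\theta).
\]
The cocycle property gives
\begin{equation}\label{four}
\widehat f(\theta)=P_{z,q^{\ell-1}\theta}\cdots P_{z,q\theta}P_{z,\theta}\,\varphi(x).
\end{equation}

\begin{lemma}\label{Lsmall}
There are $\eta,c>0$ such that, for $|z|\le\eta$ and any $\theta_1,\dots,\theta_n\in\R$,
\[
\|P_{z,\theta_1}\cdots P_{z,\theta_n}\varphi\|_\infty\ll\kappa(s)^ne^{-cJ}\|\varphi\|_\gamma,
\qquad J=\#\{j:\|\theta_j\|\ge 1/(2q)\}.
\]
\end{lemma}

\begin{proof}
Consider the normalized operator
\[
\widetilde P\varphi=\frac{P_{z,\theta}(r_s\varphi)}{\kappa(s)r_s}=\frac1q\sum_ae(a\theta)\,p_a\,\varphi\circ g_a,
\qquad p_a(x)=\frac{e^{z\sigma(g_a,x)}r_s(g_a\cdot x)}{\kappa(s)r_s(x)}.
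\]
We have $q^{-1}\sum_a|p_a|=1$ and $\|p_a-\one\|_\gamma\le C|z|$. Choose $b>0$ such that $|q^{-1}\sum_ae(a\theta)|\le1-4b$ whenever $\|\theta\|\ge1/(2q)$. We use the equivalent norm $\|\varphi\|_*=\max(\|\varphi\|_\infty,[\varphi]/b)$.

Let $\|\varphi\|_*\le1$. Then $\|\widetilde P\varphi\|_\infty\le1$, and by \eqref{contr}, for small $\eta$,
\[
[\widetilde P\varphi]\le\alpha b+C|z|\le\tfrac12(1+\alpha)b.
\]
If $\|\theta\|\ge1/(2q)$, we compare each $\varphi(g_a\cdot x)$ with $\varphi(x)$ and obtain
\[
\|\widetilde P\varphi\|_\infty\le1-4b+b+C|z|\le1-2b .
\]
So every normalized operator has norm at most $1$ for $\|\cdot\|_*$, and $J$ of them have norm at most $e^{-c}$.
\end{proof}

At a non-zero imaginary parameter there is decay for every choice of phases.

\begin{lemma}\label{Lbig}
Let $\mathcal T\subset\R\setminus\{0\}$ be compact. There are $C,c>0$, depending on $\mathcal T$, such that for $t\in\mathcal T$ and any $\theta_1,\dots,\theta_n\in\R$,
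\[
\|P_{it,\theta_1}\cdots P_{it,\theta_n}\varphi\|_\infty\le Ce^{-cn}\|\varphi\|_\gamma .
\]
\end{lemma}

\begin{proof}
\textit{Step 1.} The operators do not increase $\|\cdot\|_\infty$. They satisfy $[P_{it,\theta}\varphi]\le\alpha[\varphi]+B\|\varphi\|_\infty$ with $B=B(\mathcal T)\ge1$. Put $b=2B/(1-\alpha)$ and $\mathcal K=\{\|\varphi\|_\infty\le1,\ [\varphi]\le b\}$. Each operator maps $\mathcal K$ into itself, and functions in the image have $[\varphi]\le\frac12(1+\alpha)b$.

It therefore suffices to find $k$ such that $\|P_{it,\theta_1}\cdots P_{it,\theta_k}\varphi\|_\infty$ is bounded away from $1$, uniformly in $t$, the $\theta_j$ and $\varphi\in\mathcal K$. Suppose that no such $k$ exists. The set $\mathcal K$ is compact for $\|\cdot\|_\infty$. So, for each $k$, the modulus $1$ is attained at some $t_k$, some phases, some function in $\mathcal K$ and some point $x_k$. Along a subsequence, $t_k\to t\ne0$ and $x_k\to x$.

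Fix $j\le k$, and let $\varphi_{k,j}\in\mathcal K$ be the function obtained by applying the last $k-j$ operators. For a word $\mathbf a=(a_1,\dots,a_j)$ write $g_{\mathbf a}=g_{a_j}\cdots g_{a_1}$. The average of the numbers
\begin{equation}\label{equal}
e(a_1\theta_1+\dots+a_j\theta_j)\,e^{it_k\sigma(g_{\mathbf a},x_k)}\varphi_{k,j}(g_{\mathbf a}\cdot x_k)
\end{equation}
has modulus one. Hence they are all equal and of modulus one.

\textit{Step 2.} Let $g\in\Gamma$ be proximal, given by a word of length $m$. After normalization, its powers converge to a rank one map $v\mapsto\xi_0(v)v_0$. We claim that there are products $h_1,h_2$ of equal length such that $\xi_1=\xi_0\circ h_1$ and $\xi_2=\xi_0\circ h_2$ are not proportional. Otherwise, comparison with $g$ shows that all products of length $m$ preserve $\ker\xi_0$. The images of $\ker\xi_0$ under the products of length less than $m$ would then contradict \textbf{A1}.

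Let $u,u'$ be products of the same length $j$. Assume that $y=u\cdot x$ and $y'=u'\cdot x$ lie outside $\ker\xi_1\cup\ker\xi_2$. Apply \eqref{equal} to the four products $g^nh_iu$ and $g^nh_iu'$, $i=1,2$, whose common length we call $j'$. It shows that
\[
e^{it_k[\sigma(g^nh_i,\,u\cdot x_k)-\sigma(g^nh_i,\,u'\cdot x_k)]}\;
\frac{\varphi_{k,j'}(g^nh_iu\cdot x_k)}{\varphi_{k,j'}(g^nh_iu'\cdot x_k)}
\]
does not depend on $i$. Let $k\to\infty$, and then $n\to\infty$. The quotient tends to $1$, because $[\varphi_{k,j'}]\le b$ and both arguments approach $\R v_0$. The bracket tends to $\log\delta_{\xi_i}(y)-\log\delta_{\xi_i}(y')$, where $\xi_i$ is rescaled to have norm one. Thus $|\xi_1/\xi_2|^{it}$ takes the same value at $y$ and $y'$.

\textit{Step 3.} By Step 2, $|\xi_1/\xi_2|^{it}$ equals a constant $\omega_j$ on the support of $\Pi_j\cdot x$, outside the two kernels. The law of $\Pi_j\cdot x$ converges to $\nu$, and $\omega_j\to\omega$ along a subsequence. Hence $|\xi_1/\xi_2|^{it}=\omega$ on the support of $\nu$, outside the kernels. Since $t\neq0$, the measure $\nu$ is carried by countably many hyperplanes. This contradicts (F2).
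\end{proof}

\subsection{The noise operator}\label{s33}

Let $m,m'\ge1$, $L=m+m'\le\ell$ and $k=\ell-L$. Write
\[
n=u+q^mw+q^{\ell-m'}u',\qquad 0\le u<q^m,\quad 0\le w<q^k,\quad 0\le u'<q^{m'} .
\]
For a fixed middle block $w$, we regard $h_w(u,u')=f(n)$ as a function of the $L$ outer digits. We expand it in the characters $\chi$ of $(\Z/q\Z)^L$. The number of non-trivial coordinates of $\chi$ is denoted by $|\chi|$. Fix $\rho>1$ such that $(2\rho-1)\alpha<1$, and set
\[
\mathcal E(w)=\sum_\chi\rho^{|\chi|}\,|\langle h_w,\chi\rangle|^2,\qquad\langle h,\chi\rangle=\E\,h\overline\chi .
\]

\begin{proposition}\label{Pnoise}
There are $\eta,C>0$ such that, uniformly in $|z|\le\eta$, $m$, $m'$, $\ell$, $x$ and $\varphi$,
\[
\E_w\,\mathcal E(w)^{1/2}\ll e^{C|z|L}\kappa(s)^\ell\|\varphi\|_\gamma .
\]
\end{proposition}

\begin{proof}
\textit{Step 1.} Put $\pi(a,a')=\rho q^{-1}\one_{\{a=a'\}}+(1-\rho)q^{-2}$. For a function $h$ of one digit,
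\[
\sum_{a,a'}\pi(a,a')h(a)\overline{h(a')}=|\E h|^2+\rho\big(\E|h|^2-|\E h|^2\big).
\]
By tensorization, $\mathcal E(w)$ is the value at $h_w$ of the Hermitian form with kernel $\pi^{\otimes L}$. Define
\[
U_z\Psi(y,y')=\sum_{a,a'}\pi(a,a')\,e^{z\sigma(g_a,y)+\bar z\sigma(g_{a'},y')}\,\Psi(g_a\cdot y,g_{a'}\cdot y').
\]
The kernel $\pi$ has total mass $1$, and the marginals of $|\pi|$ are at most $(2\rho-1)/q$. By \eqref{contr}, $U_0$ satisfies \eqref{hyp} with $\alpha'=(2\rho-1)\alpha$. Since $\|U_z-U_0\|=O(|z|)$, it follows from \eqref{pert} that
\begin{equation}\label{Uz}
\|U_z^n\|\ll e^{C|z|n}.
\end{equation}

\textit{Step 2.} The middle block may be long, so no exponential loss is allowed there. Define
\[
V_z\Psi(y,y',y'')=\frac1q\sum_ae^{z\sigma(g_a,y)+\bar z\sigma(g_a,y')-s\sigma(g_a,y'')}\,\Psi(g_a\cdot y,g_a\cdot y',g_a\cdot y'').
\]
The operator $V_0$ satisfies \eqref{hyp}, so \eqref{pert} holds for $V_z$. Since $z+\bar z-s=s$, we have $V_z^n\one(y,y,y)=P_s^n\one(y)$. Both $M(V_z)\one$ and $r_s$ are close to $\one$. Comparison with \eqref{gap} therefore gives $\mu(V_z)=\kappa(s)$, and so
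\begin{equation}\label{Vz}
\|V_z^n\|\ll\kappa(s)^n .
\end{equation}

\textit{Step 3.} Let $g(w)$ be the product of the $k$ matrices of the middle block, and put $\omega(w)=e^{s\sigma(g(w),x)}$. Set
\[
\Psi_1(y,y',y'')=U_z^m(\varphi\otimes\overline\varphi)(y,y'),\qquad\Psi_2(y,y')=V_z^k\Psi_1(y,y',x).
\]
By Step 1 and the cocycle property, $\E_w[\mathcal E(w)/\omega(w)]=U_z^{m'}\Psi_2(x,x)$. By \eqref{Uz} and \eqref{Vz}, this is $\ll e^{C|z|L}\kappa(s)^k\|\varphi\|_\gamma^2$. Moreover, $\E_w\omega(w)=P_s^k\one(x)\ll\kappa(s)^k$. We conclude by the Cauchy--Schwarz inequality and the bound $\kappa(s)^k\le e^{C|z|L}\kappa(s)^\ell$.
\end{proof}

\section{Proof of the prime number theorem}

Let $\Omega=N^{-1}\Z/\Z$. For $Q\ge2$, let $\M(Q)$ be the set of $\theta\in\Omega$ such that $\|\theta-a/r\|\le Q/N$ for some reduced fraction $a/r$ with $1\le r\le Q$.

\subsection{A decomposition of the Fourier transform}

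\begin{proposition}\label{Pdec}
There are $\eta,c>0$ with the following property. Let either $E=\M(Q)$ with $2\le Q\le N^{1/5}$, or $E=\Omega$ and $Q=N^{1/5}$. For $|z|\le\eta$ we can write $\widehat f=F_1+F_2$ on $E$, with
\[
\sum_{\theta\in E}|F_1(\theta)|\ll Q^{1/4}\kappa(s)^\ell\|\varphi\|_\gamma,\qquad
\Big(\sum_{\theta\in E}|F_2(\theta)|^2\Big)^{1/2}\ll Q^{-c}\kappa(s)^\ell\|\varphi\|_\gamma .
\]
\end{proposition}

\begin{proof}
\textit{Step 1. Choice of the outer digits.} In the first case, let $m=m'$ be the least integer with $q^m\ge2Q^2$. In the second case, let $m=\lfloor\ell/2\rfloor$ and $m'=\ell-m$. In both cases $L\le\ell$ and $Q^4\le q^L\ll Q^5$. Moreover,
\begin{equation}\label{sep}
\theta\ne\theta'\in E,\quad q^{\ell-m'}(\theta-\theta')\in\Z\quad\Longrightarrow\quad\|\theta-\theta'\|\ge q^{-m}.
\end{equation}
This is clear in the second case. In the first, $\|\theta-\theta'\|\ge q^m/N>2Q/N$. So $\theta$ and $\theta'$ are attached to different fractions, and $\|\theta-\theta'\|\ge Q^{-2}-2Q/N\ge q^{-m}$.

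For a function $h$ of the outer digits, put $\widetilde h(\theta)=\E_{u,u'}h(u,u')e(u\theta+u'q^{\ell-m'}\theta)$. Then $\widehat f(\theta)=\E_w\,e(q^mw\theta)\widetilde h_w(\theta)$. Let $\varepsilon\in(0,1)$, and write $h_w=h_w^\flat+h_w^\sharp$, where $h_w^\flat$ contains the characters with $|\chi|\le\varepsilon L$. Let $F_1$ and $F_2$ be the corresponding parts of $\widehat f$.

\textit{Step 2. Control of $F_2$.} Group the points of $E$ according to the value of $q^{\ell-m'}\theta$ in $q^{-m'}\Z/\Z$. By \eqref{sep}, each group is $q^{-m}$-spaced. The large sieve inequality \cite[Chapter 27]{Da} in $u$ and Parseval's identity in $u'$ give $\sum_{\theta\in E}|\widetilde h(\theta)|^2\ll\E|h|^2$. Now $\E|h_w^\sharp|^2\le\rho^{-\varepsilon L}\mathcal E(w)$. By Minkowski's inequality and Proposition~\ref{Pnoise},
\begin{equation}\label{F2}
\Big(\sum_{\theta\in E}|F_2(\theta)|^2\Big)^{1/2}\ll\rho^{-\varepsilon L/2}e^{C|z|L}\kappa(s)^\ell\|\varphi\|_\gamma .
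\end{equation}

\textit{Step 3. Control of $F_1$.} Let $\chi_0$ be a character of the $m$ digits of $u$. The average $\E_u\chi_0(u)e(u\theta)$ is a product over the digits, and each non-trivial coordinate gives a factor of modulus at most $1$. A maximal run of trivial coordinates $i,\dots,i+k-1$ gives a factor of modulus at most $\min(1,1/(2q^k\|q^i\theta\|))$.

Let $b\in[0,q^k)$ be the integer formed by the digits of $\theta\in[0,1)$ in places $i+1,\dots,i+k$ after the point. Then $q^k\|q^i\theta\|\ge\min(b,q^k-1-b)$. The resulting bounds for the factor of the run have sum over $b$ at most $3+k\log q$. Distinct runs involve disjoint digits of $\theta$. Therefore
\[
\sum_{0\le j<q^m}\ \sup_{j\le q^m\theta<j+1}\big|\E_u\chi_0(u)e(u\theta)\big|\le q^{|\chi_0|}\prod_{\text{runs}}(3+k\log q).
\]
The same estimate holds for the digits of $u'$.

By \eqref{sep}, each product of two half-open cells, of lengths $q^{-m}$ and $q^{-m'}$, contains at most one point $(\theta,q^{\ell-m'}\theta)$ with $\theta\in E$. If $|\chi|\le\varepsilon L$, there are at most $\varepsilon L+2$ runs, of total length at most $L$. The inequality between arithmetic and geometric means yields
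\[
\sum_{\theta\in E}|\widetilde\chi(\theta)|\le q^{\varepsilon L}(3+\varepsilon^{-1}\log q)^{\varepsilon L+2}.
\]
There are at most $(eq/\varepsilon)^{\varepsilon L}$ such characters, and $|\langle h_w,\chi\rangle|\le\mathcal E(w)^{1/2}$. Fix $\varepsilon$ so small that the product of the last two bounds is $\ll q^{L/40}$. Proposition~\ref{Pnoise} then gives
\begin{equation}\label{F1}
\sum_{\theta\in E}|F_1(\theta)|\ll q^{L/40}e^{C|z|L}\kappa(s)^\ell\|\varphi\|_\gamma .
\end{equation}
Finally, choose $\eta$ such that $e^{C\eta}\le\min(q^{1/40},\rho^{\varepsilon/4})$. Since $Q^4\le q^L\ll Q^5$, the bounds \eqref{F2} and \eqref{F1} prove the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Set $A(\theta)=N^{-1}\sum_{n\in I}(\Lambda(n)-\Lambda_q(n))e(-n\theta)$. The sum to be estimated equals $N\sum_{\theta\in\Omega}A(\theta)\widehat f(\theta)$. Chebyshev's bound and Parseval's identity give $A(\theta)\ll1$ and $\sum_{\theta\in\Omega}|A(\theta)|^2\ll\ell^2$. Let $Q_0=e^{c_0\sqrt\ell}$, where $c_0\in(0,1)$ will be chosen small.

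\textit{Minor arcs.} Vinogradov's estimate \cite[Chapter 25]{Da} states that, if $(a,r)=1$ and $|\theta-a/r|\le r^{-2}$, then for $u\le N$,
\[
\sum_{n\le u}\Lambda(n)e(n\theta)\ll(Nr^{-1/2}+N^{4/5}+N^{1/2}r^{1/2})(\log N)^4 .
\]
Let $Q_0\le Q\le N^{1/5}$ and $\theta\notin\M(Q)$. Dirichlet's theorem gives $r\le N/Q$ with $|\theta-a/r|\le Q/(rN)$, and necessarily $r>Q$. Also $\|q\theta\|\ge qQ/N$, so the contribution of $\Lambda_q$ to $A(\theta)$ is $O(1/Q)$. Hence $A(\theta)\ll\ell^4Q^{-1/2}$.

Choose $Q_0<Q_1<\dots<Q_J=N^{1/5}$ with $Q_{j+1}\le2Q_j$ and $J\ll\ell$. Apply Proposition~\ref{Pdec} on $\M(Q_{j+1})\setminus\M(Q_j)$ with $E=\M(Q_{j+1})$, and on $\Omega\setminus\M(Q_J)$ with $E=\Omega$. We pair $F_1$ with the pointwise bound for $A$, and $F_2$ with the mean square bound. This gives
\[
\sum_{\theta\notin\M(Q_0)}|A(\theta)\widehat f(\theta)|\ll\big(\ell^5Q_0^{-1/4}+\ell^2Q_0^{-c}\big)\kappa(s)^\ell\|\varphi\|_\gamma .
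\]

\textit{Major arcs.} The set $\M(Q_0)$ has $O(Q_0^3)$ elements. Let $\theta$ be one of them, attached to the reduced fraction $a/r$. As in \cite{Ma}, there are two cases.

Suppose first that $r$ has a prime factor not dividing $q$. Then $\|q^j\theta\|\ge1/(2Q_0)$ for $0\le j\le\ell/2$. As long as $\|q^j\theta\|<1/(2q)$, the next distance is $q$ times larger. So $\|q^j\theta\|\ge1/(2q)$ for $\gg\ell/\log Q_0$ values of $j$. By \eqref{four} and Lemma~\ref{Lsmall},
\[
A(\theta)\widehat f(\theta)\ll e^{-c\sqrt\ell/c_0}\kappa(s)^\ell\|\varphi\|_\gamma .
\]

Suppose next that every prime factor of $r$ divides $q$. Then $\Lambda_q$ has density $1/\phi(rq)$ in each reduced class modulo $rq$. The real characters modulo $rq$ have conductors dividing $8q$, so their real zeros stay at a fixed distance from $1$. The prime number theorem in progressions \cite[Chapter 20]{Da} therefore gives
\[
\sum_{n\le u,\ n\equiv b\ (\mathrm{mod}\ rq)}(\Lambda(n)-\Lambda_q(n))\ll Ne^{-c\sqrt\ell}
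\]
for all $b$ and $u\le N$, with $c$ independent of $c_0$. Summing over $b$ and using partial summation, we get $A(\theta)\ll Q_0^2e^{-c\sqrt\ell}$. Moreover, $\widehat f(\theta)\ll\kappa(s)^\ell\|\varphi\|_\gamma$ by Lemma~\ref{Lsmall}.

The major arcs thus contribute
\[
\ll\big(Q_0^3e^{-c\sqrt\ell/c_0}+Q_0^5e^{-c\sqrt\ell}\big)\kappa(s)^\ell\|\varphi\|_\gamma .
\]
Taking $c_0$ small completes the proof. \qed

\section{Proofs of the Berry--Esseen bound and of the expansions}

\subsection{Complex moments along the primes}

Let $\mathbf P^*$ be the probability on $\mathcal P_\ell$ with weights proportional to $\log p$, and $\mathbf E^*$ its expectation. Every event has probabilities under $\mathbf P^*$ and $\mathbf P_\ell$ whose ratio is $1+O(1/\ell)$. It is therefore enough to prove Theorems \ref{T2}, \ref{T3} and \ref{T4} for $\mathbf P^*$.

Put $x=\R v$, $S=\sigma(G(p),x)$ and $X=G(p)\cdot x$. Then $Y=S+\log\delta(X)$, where $\delta=\one$ for the norm and $\delta=\delta_\xi$ for a coefficient. We truncate the singularity of $\log\delta$. For a small constant $c'>0$, set
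\[
\delta_k=\max(\delta,e^{-k}),\qquad k_0=\lfloor c'\sqrt\ell\rfloor,\qquad k_1=\lfloor c'\ell\rfloor,
\]
and
\[
Y_j=S+\log\delta_{k_j}(X),\qquad Z_j(z)=\mathbf E^*e^{zY_j}\qquad(j=0,1).
\]

\begin{proposition}\label{Pmom}
For suitable $c',c,\eta>0$ we have $\mathbf P^*(Y\ne Y_1)\ll e^{-c\ell}$, and
\begin{align}
Z_1(z)&=Z_0(z)+O\big(\kappa(s)^\ell e^{-c\sqrt\ell}\big),&&|\Re z|\le\eta,\label{Z10}\\
Z_1(z)&=\kappa(z)^\ell H(z)+O\big(\kappa(s)^\ell e^{-c\sqrt\ell}\big),&&|z|\le\eta.\label{Z1}
\end{align}
The function $H$ is analytic and bounded uniformly in $\ell$, $v$ and $\xi$, and $H(0)=1$.
\end{proposition}

\begin{proof}
Define $P_z'$ and $P_z''$ like $P_z$, but averaging respectively over the non-zero digits and over the digits coprime to $q$. The mean of $f$ over the $\ell$-digit integers coprime to $q$ is
\begin{equation}\label{model}
\mathsf M_{z,\ell}(\varphi):=P_z'P_z^{\ell-2}P_z''\varphi(x)=\kappa(z)^\ell H_z(\varphi)+O(\beta^\ell\|\varphi\|_\gamma),
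\end{equation}
where $H_z(\varphi)=\kappa(z)^{-2}P_z'M_zP_z''\varphi(x)$. Apply Theorem~\ref{T1} with $I=[q^{\ell-1},q^\ell)$. For small $\eta$ the higher prime powers are negligible, and we obtain
\begin{equation}\label{prim}
\mathbf E^*[e^{zS}\varphi(X)]=\kappa(z)^\ell H_z(\varphi)+O\big(\kappa(s)^\ell e^{-c\sqrt\ell}\|\varphi\|_\gamma\big).
\end{equation}
In the case of the norm this finishes the proof. Assume now that $\delta=\delta_\xi$.

For $k\ge0$ let $\psi_k$ be a function with values in $[0,1]$, equal to $1$ on $\{\delta\le e^{-k}\}$ and to $0$ outside $\{\delta\le e^{1-k}\}$, with $[\psi_k]\ll e^k$. By (F2) and \eqref{contr}, $P_0^n\psi_k\ll e^{-ck}+\alpha^ne^k$.

Let $\psi$ be any function vanishing outside $\{\delta\le e^{1-k}\}$, with $\|\psi\|_\infty\ll1$ and $[\psi]\ll e^k$. The previous bound and \eqref{model} give, for every $n\ge2$,
\[
|H_z(\psi)|\ll e^{C|z|n}\big(e^{-ck}+\alpha^ne^k+\beta^ne^k\big).
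\]
Take $n=Bk+2$ with $B$ a large integer, and then take $\eta$ small. We get
\begin{equation}\label{Hreg}
|H_z(\psi)|\ll e^{-c_1k}\qquad(|z|\le\eta)
\end{equation}
for some $c_1>0$. We may decrease $\eta$ so that $\eta\le\min(1,c_1/2)$.

The bound \eqref{Hreg} applies to $\psi=e^{-|z|k}(\delta_{k+1}^z-\delta_k^z)$. Since $\delta_0=\one$, summation over $k<k_0$ shows that $H(z):=H_z(\delta_{k_0}^z)$ is uniformly bounded. It is analytic and $H(0)=1$. As $\|\delta_{k_0}^z\|_\gamma\ll e^{2k_0}$, formula \eqref{prim} gives \eqref{Z1} with $Z_0$ in place of $Z_1$, provided that $c'$ is small.

The measure $\mathbf P^*$ is at most $C\ell$ times the uniform measure on the $\ell$-digit integers coprime to $q$. Also $Y_0=Y_1$ unless $\delta(X)<e^{-k_0}$. Splitting according to the size of $\delta(X)$, we find
\[
|Z_1(z)-Z_0(z)|\ll\ell\sum_{k=k_0}^{k_1}e^{|s|k}\,\mathsf M_{s,\ell}(\psi_k)
\ll\ell\sum_{k=k_0}^{k_1}e^{|s|k}\big(\kappa(s)^\ell e^{-c_1k}+\beta^\ell e^k\big).
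\]
For small $c'$ this proves \eqref{Z10}, and hence \eqref{Z1}. In the same way, $\mathbf P^*(Y\ne Y_1)\ll\ell\,\mathsf M_{0,\ell}(\psi_{k_1})\ll e^{-c\ell}$.
\end{proof}

\subsection{Berry--Esseen bound under the changed measure}

For small real $s$, let $\mu_s$ be the law of $Y_1-\ell K'(s)$ under the probability $e^{sY_1}\mathbf P^*/Z_1(s)$. Its characteristic function is
\[
\widehat\mu_s(t)=e^{-it\ell K'(s)}\,\frac{Z_1(s+it)}{Z_1(s)}.
\]
By \eqref{Z1},
\begin{equation}\label{Zs}
Z_1(s)=\kappa(s)^\ell\big(1+O(|s|+e^{-c\sqrt\ell})\big).
\end{equation}

\begin{proposition}\label{PBE}
There is $t_0>0$ such that, uniformly in $|s|\le t_0$,
\begin{gather}
\big|\widehat\mu_s(t)-e^{-\ell\sigma_s^2t^2/2}\big|\ll(|t|+\ell|t|^3)e^{-c\ell t^2}+|t|e^{-c\sqrt\ell}\qquad(|t|\le t_0),\label{cf}\\
\sup_{u\in\R}\big|\mu_s\big((-\infty,u\sigma_s\sqrt\ell\,]\big)-\Phi(u)\big|\ll\ell^{-1/2}.\label{BEs}
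\end{gather}
\end{proposition}

\begin{proof}
The remainder $W(z)=Z_1(z)-\kappa(z)^\ell H(z)$ is analytic. Cauchy's estimate on discs of radius $1/\ell$ gives $W'(z)\ll\ell\kappa(s)^\ell e^{-c\sqrt\ell}$ for $|z|\le\eta/2$. Write $\widehat\mu_s(t)-e^{-\ell\sigma_s^2t^2/2}=(I_1+I_2)/Z_1(s)$, where
\begin{align*}
I_1&=\kappa(s)^\ell\Big[e^{\ell(K(s+it)-K(s)-itK'(s))}H(s+it)-e^{-\ell\sigma_s^2t^2/2}H(s)\Big],\\
I_2&=e^{-it\ell K'(s)}W(s+it)-e^{-\ell\sigma_s^2t^2/2}W(s).
\end{align*}

\textit{Control of $I_1$.} The variance $\sigma_s^2$ is bounded below and $H'$ is bounded. For small $t_0$, Taylor's formula gives $I_1\ll\kappa(s)^\ell(|t|+\ell|t|^3)e^{-c\ell t^2}$.

\textit{Control of $I_2$.} This term vanishes at $t=0$, and its derivative in $t$ is $\ll\ell\kappa(s)^\ell e^{-c\sqrt\ell}$.

Together with \eqref{Zs}, these bounds prove \eqref{cf}. By Esseen's smoothing inequality, the left side of \eqref{BEs} is
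\[
\ll\int_{-t_0}^{t_0}\big|\widehat\mu_s(t)-e^{-\ell\sigma_s^2t^2/2}\big|\frac{dt}{|t|}+\frac1{\sqrt\ell}\ll\frac1{\sqrt\ell}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{T2} and \ref{T3}}

Theorem~\ref{T2} follows from \eqref{BEs} with $s=0$ and the bound $\mathbf P^*(Y\ne Y_1)\ll e^{-c\ell}$.

For $|y|\le c\sqrt\ell$, let $s$ solve $K'(s)=\lambda+\sigma_0y/\sqrt\ell$. Then $s$ has the sign of $y$, $|s|\asymp|y|/\sqrt\ell$, and $s\sigma_s\sqrt\ell=y(1+O(s))$. By \eqref{zeta} and \eqref{Zs}, every Borel set $B$ satisfies
\begin{equation}\label{tilt}
\mathbf P^*\big(Y_1-\ell\lambda-y\sigma_0\sqrt\ell\in B\big)
=e^{-\frac{y^2}2+\frac{y^3}{\sqrt\ell}\zeta(\frac y{\sqrt\ell})}\big(1+O(|s|+e^{-c\sqrt\ell})\big)\int_Be^{-su}\mu_s(du).
\end{equation}
Take $y\ge0$ and $B=[0,\infty)$, and put $\mathsf m(u)=e^{u^2/2}(1-\Phi(u))$. Integration by parts and \eqref{BEs} give
\[
\int_Be^{-su}\mu_s(du)=\mathsf m(s\sigma_s\sqrt\ell)+O(\ell^{-1/2}).
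\]
For $u\ge0$ we have $\mathsf m(u)\asymp(1+u)^{-1}$ and $\mathsf m'(u)\ll(1+u)^{-2}$. The integral is therefore $\mathsf m(y)\big(1+O((1+y)/\sqrt\ell)\big)$. This proves the first expansion for $Y_1$.

If the constant in the range of $y$ is small enough, $\mathbf P^*(Y\ne Y_1)$ is exponentially smaller than the main term. So we may replace $Y_1$ by $Y$. The second expansion follows in the same way from \eqref{tilt}, with $-y$ in place of $y$ and $B=(-\infty,0]$. \qed

\section{Proof of the local limit theorem}

\subsection{Non-zero frequencies}

\begin{proposition}\label{Plarge}
Let $\mathcal T\subset\R\setminus\{0\}$ be compact. There is $c>0$ such that, for $t\in\mathcal T$, $x\in\X$, every interval $I\subset[0,N)$ and every $\varphi\in\B$ with $|\varphi|\equiv1$,
\[
\sum_{n\in I}\Lambda(n)\,e^{it\sigma(G(n),x)}\varphi(G(n)\cdot x)\ll N^{1-c}\|\varphi\|_\gamma .
\]
The constants depend on $\mathcal T$.
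\end{proposition}

\begin{proof}
We use the function $f$ with $z=it$, extended to $\Z$ with period $N$. Then $|f|\equiv1$.

\textit{Step 1. Reduction to bilinear sums.} By \eqref{four} and Lemma~\ref{Lbig}, $\sup_\theta|\widehat f(\theta)|\ll N^{-c_2}\|\varphi\|_\gamma$ for some $c_2\in(0,1)$. Intervals and divisibility can be detected by additive characters. So the sum of $f$ over the multiples of any integer in any subinterval of $[0,N)$ is $\ll\ell N^{1-c_2}\|\varphi\|_\gamma$.

Apply Vaughan's identity \cite[Chapter 24]{Da} with both parameters equal to $U=N^{c_2/4}$. The type I sums are $\ll\ell^2N^{1-c_2/2}\|\varphi\|_\gamma$. There remain $O(\ell^2)$ sums
\begin{equation}\label{bil}
\sum_{M<m\le2M}\ \sum_{M'<n\le2M'}a_mb_nf(mn)\one_I(mn),\qquad U/2\le M\le M',\quad MM'\le N,
\end{equation}
with coefficients $O_\varepsilon(N^\varepsilon)$. It suffices to bound \eqref{bil} by $N^{1-c}\|\varphi\|_\gamma$ when $|a_m|,|b_n|\le1$.

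Define $\mu$ by $q^{\mu-1}\le2M<q^\mu$. Let $A\ge2$ be a large integer, to be fixed in Step 5, and set
\[
w=\lfloor\epsilon\ell\rfloor,\qquad R=q^w,\qquad\mu_1=\mu-Aw,\qquad\mu_0=\mu_1-w,\qquad\mu_2=\mu+3w .
\]
Put $L=\mu_2-\mu_0=(A+4)w$. We choose $\epsilon>0$, depending on $A$ and $c_2$, so small that $L\le\mu/10$ for every admissible $M$. In particular, $0<\mu_0<\mu_2\le\ell$.

\textit{Step 2. Truncation of the memory.} With $X_j=g_{\varepsilon_{j+1}}\cdots g_{\varepsilon_{\ell-1}}\cdot x$, we have
\[
f=\varphi(X_{-1})\prod_{j=0}^{\ell-1}e^{it\sigma(g_{\varepsilon_j},X_j)} .
\]
Define $f^\circ$ by deleting from each $X_j$ the matrices whose position exceeds $j+w$. The $j$th factor of $f^\circ$ depends only on the digits in positions $j,\dots,j+w$. By \eqref{contr}, this deletion moves $X_j$ by at most $\alpha^w$ on average. Hence
\[
\E_{n<N}|f(n)-f^\circ(n)|\ll\ell\alpha^w\|\varphi\|_\gamma .
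\]
By the divisor bound, we may replace $f$ by $f^\circ$ in \eqref{bil}. We also write $\one_I$ as a Fourier integral, at the cost of a factor $O(\ell)$. It remains to prove, uniformly in $\vartheta\in\R$, that
\[
\Sigma:=\E_m\E_n\,a_mb_nf^\circ(mn)e(\vartheta mn)\ll N^{-c},
\]
where $m$ and $n$ run over the dyadic intervals in \eqref{bil}.

We shall need the analogous function for a window of digits:
\[
F(y)=\exp\big(it\sigma(g_{\varepsilon_{\mu_0}(y)}\cdots g_{\varepsilon_{\mu_2-1}(y)},x)\big).
\]
Let $F^\circ$ be its truncation, defined in the same way. Then $\E|F-F^\circ|\ll\ell\alpha^w$ modulo $q^{\mu_2}$. The factors of $F^\circ$ and $f^\circ$ with $\mu_0\le j<\mu+2w$ coincide.

\textit{Step 3. Double differencing.} We use van der Corput's inequality in the following form. If $|u|\le1$ and $n$ runs over an interval of length $\gg R^2h$, then
\[
\E_\omega|\E_nu(n,\omega)|^2\ll R^{-1}+\max_{1\le r<R}\big|\E_\omega\E_n\,u(n+rh,\omega)\overline{u(n,\omega)}\big| .
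\]
Apply it in $n$ with $h=1$, and then in $m$ with $h=q^{\mu_1}$. The coefficients are removed by the Cauchy--Schwarz inequality, and $\vartheta$ leaves only a constant phase. We get
\[
|\Sigma|^4\ll R^{-1}+\max_{1\le r,r'<R}|\E_m\E_n\,\square f^\circ|,
\]
where, with $m'=m+r'q^{\mu_1}$,
\[
\square f^\circ=f^\circ(m'n+m'r)\,\overline{f^\circ(m'n)}\;\overline{f^\circ(mn+mr)}\,f^\circ(mn).
\]

Replacing $m$ by $m'$ does not change the digits below position $\mu_1$. So the factors with $j<\mu_0$ cancel in $\square f^\circ$, and so does the factor containing $\varphi$.

Next, $mr$ and $m'r$ are smaller than $2q^{\mu+w}$. Adding them does not change the digits in positions $\ge\mu+2w$, unless $mn$ or $m'n$ is within $2q^{\mu+w}$ of a multiple of $q^{\mu+2w}$. Fix $m$. The multiples $mn$ range over an interval meeting $O(mM'/q^{\mu+2w})$ such exceptional intervals, and each of these contains $O(q^{\mu+w}/m)$ multiples of $m$. The same holds for $m'$. So the proportion of exceptional $n$ is $O(R^{-1})$.

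For all other $n$, the factors with $j\ge\mu+2w$ cancel, both in $\square f^\circ$ and in $\square F^\circ$. Consequently,
\[
\E_m\E_n\,\square f^\circ=\E_m\E_n\,\square F^\circ+O(R^{-1}).
\]

\textit{Step 4. Equidistribution of $mn$.} The four arguments in $\square F^\circ$ are
\begin{equation}\label{args}
y+mr+r'(n+r)q^{\mu_1},\qquad y+r'nq^{\mu_1},\qquad y+mr,\qquad y,
\end{equation}
with $y=mn$. Fix $m$ and the class of $n$ modulo $q^L$. As a function of $y/q^{\mu_2}$ modulo $1$, the product $\square F^\circ$ is then a step function with at most $4q^L$ jumps.

By the Erd\H os--Tur\'an inequality \cite[Chapter 2]{KN}, the discrepancy of the points $mn/q^{\mu_2}$, for $n$ in this class, is
\[
\ll D_m:=q^{-2L}+\sum_{1\le h\le q^{2L}}\frac1h\min\Big(1,\frac{q^L}{M'\|hm/q^{\mu_0}\|}\Big).
\]
The reduced denominator of $h/q^{\mu_0}$ lies between $q^{\mu_0-2L}\ge q^{7L}$ and $M$. The average of the minimum over $m$ is therefore $\ll q^{-7L}+\ell q^L/M'$, and so $\E_mD_m\ll q^{-2L}$.

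By Koksma's inequality \cite[Chapter 2]{KN}, with total error $O(q^{-L})$, we may now take $y$ in \eqref{args} uniform modulo $q^{\mu_2}$ and $n$ uniform modulo $q^L$, with $m,n,y$ independent. Each argument in \eqref{args} is then uniform modulo $q^{\mu_2}$. So we may also replace $F^\circ$ by $F$, with error $O(\ell\alpha^w)$.

\textit{Step 5. The Fourier bound.} Write $F(y)=F_0(\lfloor y/q^{\mu_0}\rfloor)$, where $F_0$ is a function on $\Z/q^L\Z$. By Lemma~\ref{Lbig}, its normalized Fourier coefficients satisfy $\max|\widehat F_0|\ll e^{-c_3L}$, where $c_3>0$ depends only on $\mathcal T$ and the matrices.

Put $\Delta_a(u)=F_0(u+a)\overline{F_0(u)}$. Write $y=y_0+q^{\mu_0}u$ with $0\le y_0<q^{\mu_0}$, and set $a=\lfloor(y_0+mr)/q^{\mu_0}\rfloor$. Then
\[
\square F=\Delta_{a+rr'q^w}(u+r'q^wn)\,\overline{\Delta_a(u)} .
\]
The shift $r'q^wn$ is uniform on a subgroup $\mathcal H$ of $\Z/q^L\Z$ of index at most $q^{2w}$. Averaging over $\mathcal H$ is an orthogonal projection, so
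\[
|\E_{u,n}\,\square F|^2\le\sum_{h\in\mathcal H^\perp}|\widehat\Delta_a(h)|^2 .
\]

Fix $y_0$. As $m$ varies, $a$ stays in $[0,q^L)$ and takes each value at most $q^{\mu_0}$ times. Its law is thus $\ll q^{3w}$ times the uniform law. For uniform $a$, Parseval's identity gives
\[
\E_a|\widehat\Delta_a(h)|^2=\sum_j|\widehat F_0(j)|^2|\widehat F_0(j-h)|^2\le\max|\widehat F_0|^2 .
\]
Hence $|\E_{m,y,n}\,\square F|^2\ll q^{5w}e^{-2c_3L}$. This is $O(R^{-2})$ once $A$ is large enough.

Collecting the errors, we obtain $|\Sigma|^4\ll R^{-1}+\ell\alpha^w\ll N^{-c}$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Let $|y|=o(\sqrt\ell)$, and choose $s$ as in \eqref{tilt}, so that $s\to0$. Fix $T>t_0$.

Apply Proposition~\ref{Plarge} with $\varphi=\delta_{k_0}^{it}$, whose norm is $O(e^{k_0})$. It gives $Z_0(it)\ll e^{-c\ell}$ for $t_0/2\le|t|\le T+t_0$. The function $Z_0$ is entire, and $|Y_0|\le C\ell$. So $|Z_0(z)e^{\mp C\ell z}|\le1$ in the half-plane $\pm\Re z\ge0$.

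Let $t_0\le|t|\le T$. Consider the two half-discs of radius $t_0/2$ centred at $it$, with diameter on the imaginary axis. For small $|s|$, the harmonic measure of the diameter seen from $s+it$ is at least $1/2$. The two-constants theorem gives
\[
Z_0(s+it)\ll e^{C|s|\ell-c\ell/2}.
\]
Since $s\to0$, it follows from \eqref{Z10} and \eqref{Zs} that
\begin{equation}\label{far}
\widehat\mu_s(t)\ll e^{-c\sqrt\ell}\qquad(t_0\le|t|\le T).
\end{equation}

Let $\psi$ be a continuous integrable function whose Fourier transform is supported in $[-T,T]$. Fourier inversion, \eqref{cf} and \eqref{far} yield
\[
\sigma_0\sqrt{2\pi\ell}\int\psi\,d\mu_s\longrightarrow\int_\R\psi(u)\,du .
\]
The indicator of $[a_1,a_2]$ lies between two such functions whose integrals differ from $a_2-a_1$ by $O(1/T)$; see \cite[Chapter 1]{Mo}. Letting $T\to\infty$ after $\ell\to\infty$, we obtain
\[
\sigma_0\sqrt{2\pi\ell}\,\mu_s([a_1,a_2])\to a_2-a_1 .
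\]

Finally, $e^{-su}\to1$ uniformly on $[a_1,a_2]$. So \eqref{tilt} with $B=[a_1,a_2]$ proves the theorem for $Y_1$. The main term is $e^{-o(\ell)}$, whereas $\mathbf P^*(Y\ne Y_1)\ll e^{-c\ell}$. The theorem therefore holds for $Y$. \qed

\end{document}
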